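\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\N{\mathbb{N}}
\newcommand\T{\mathbb{T}^d}
\newcommand\cI{\mathcal{I}}
\newcommand\cB{\mathcal{B}}
\newcommand\cH{\mathcal{H}}
\newcommand\cC{\mathcal{C}}
\newcommand\init{\mathrm{in}}
\newcommand\eps{\varepsilon}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}
\newcommand\dq{\frac{\dd q}{q}}
\newcommand\dr{\frac{\dd r}{r}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}

\title{Absence of gelation and self-similarity for the coagulation-diffusion
equation with critical coagulation rate and vanishing diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Smoluchowski's discrete coagulation-diffusion system on the torus, in
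any dimension, with the critical kernel $a_{i,j}=i+j$ and the diffusion rates
$d_i=Di^{-\alpha}$, $0<\alpha\le1$. These rates vanish for large clusters and
include the Einstein--Stokes law. For smooth, rapidly decaying data of arbitrary
size with positive mass density, we obtain a global smooth mass-conserving
solution for every $D$ outside a compact subset of $(0,+\infty)$. For nearly
homogeneous data, every $D>0$ is allowed.

We also determine the behavior of these solutions for large times. The mass
density freezes to a limit $\rho_\infty(x)$, which need not be constant. At each
point, the size distribution converges to Golovin's self-similar profile, on a
scale that grows like $e^{2\rho_\infty(x)t}$.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}
Let $c_i(t,x)\ge0$ be the concentration of clusters of size $i\in\N^*$ at a
point $x$ of the torus $\T:=(\R/\mathbb Z)^d$, $d\ge1$. When the clusters
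diffuse and merge in pairs, it solves
\begin{equation}\label{eq:main}
\left\{\begin{aligned}
&\partial_tc_i-d_i\Delta c_i=Q_i(c)&&\text{in }\R_+\times\T,\\
&c_i(0,\cdot)=c_{i,\init}&&\text{in }\T,
\end{aligned}\right.
\end{equation}
where
\[
Q_i(c):=\frac12\sum_{j=1}^{i-1}a_{i-j,j}c_{i-j}c_j-\sum_{j=1}^{+\infty}a_{i,j}c_ic_j.
\]
For real $k$, the moment of order $k$ is $\rho_k:=\sum_ii^kc_i$, so that
$\rho_1$ is the mass density. Whenever the sums converge absolutely,
\begin{equation}\label{eq:weak}
\sum_i\varphi_iQ_i(c)=\frac12\sum_{i,j}a_{i,j}c_ic_j(\varphi_{i+j}-\varphi_i-\varphi_j).
\end{equation}
The choice $\varphi_i=i$ suggests that $\int\rho_1$ is constant. Its decrease in
finite time is known as \emph{gelation}. In the homogeneous problem, gelation is
excluded by the bound $a_{i,j}\le C(i+j)$ \cite{BC90}, and the exponent $1$ is
critical.

Bouton \cite{Bou26} recently reached this critical rate for the diffusive system
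in dimension $d\le2$, assuming that the $d_i$ lie between two positive constants.
As that paper points out, applications call for $d_i\to0$, which is out of the
reach of its method. The Einstein--Stokes law gives $d_i\propto i^{-1/3}$ for
spheres, and $d_i\propto i^{-1/d_f}$ for aggregates of fractal dimension
$d_f\ge1$.

The difficulty comes from a feedback. In a denser region the clusters grow
faster, hence move more slowly, and they capture the mobile clusters that arrive
from outside. This makes the region denser still. We show that the feedback dies
out in three regimes, for the basic kernel of critical growth, which Golovin
\cite{Gol63} introduced for cloud droplets. Our assumptions are as follows.
\begin{enumerate}[label={(A\arabic*)}]
\item\label{A1} \emph{Additive kernel:} $a_{i,j}=i+j$.
\item\label{A2} \emph{Vanishing diffusion:} $d_i=Di^{-\alpha}$, with $D>0$ and
$0<\alpha\le1$.
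\item\label{A3} \emph{Smooth, rapidly decaying data:} $c_{i,\init}\ge0$, and
there are constants $C_{k,l}$ such that
$\sup_i\|i^kc_{i,\init}\|_{\cC^l(\T)}\le C_{k,l}$ for all $k,l\in\N$.
\item\label{A4} \emph{No vacuum:} $\rho_{1,\init}\ge\rho_*$ for some constant
$\rho_*>0$.
\end{enumerate}
By \emph{parameters} we mean $d$, $\alpha$, $\rho_*$ and the $C_{k,l}$. The
number $D$ is not one of them. The inhomogeneity of the data is measured by
\[
\eps:=\sum_ii^2\|\nabla c_{i,\init}\|_{L^\infty(\T)},
\]
which is bounded in terms of the parameters.

\begin{defi}
A smooth solution on $[0,T^*)$ is a family of non-negative $\cC^\infty$ functions
satisfying \eqref{eq:main} pointwise, with
$\sup_i\|i^kc_i\|_{\cC^l([0,T]\times\T)}<+\infty$ for all $T<T^*$ and $k,l\in\N$.
\end{defi}

\subsection{Main results}
The first theorem covers weak diffusion, strong diffusion and nearly homogeneous
data. In the first two cases, neither the data nor their spatial variations have
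to be small.

\begin{theo}\label{thm:global}
Let $d\ge1$ and assume \ref{A1}--\ref{A4}. There exists $\delta_0>0$, depending
only on the parameters, such that if
\begin{equation}\label{eq:regimes}
\min\big(D,\ D^{-1},\ \eps\big)\le\delta_0,
\end{equation}
then \eqref{eq:main} has a unique smooth solution on $[0,+\infty)$. This solution
does not gel:
\[
\int_{\T}\rho_1(t)=\int_{\T}\rho_{1,\init}\qquad\text{for all }t\ge0.
\]
\end{theo}

The second theorem is a form of the scaling hypothesis that is local in space.

\begin{theo}\label{thm:scaling}
Under the assumptions of Theorem~\ref{thm:global}, there are positive functions
$\rho_\infty\in\cC^1(\T)$ and $M_\infty\in\cC^0(\T)$ with the following
properties. Set $s(t,x):=M_\infty(x)e^{2\rho_\infty(x)t}$. Then
\begin{equation}\label{eq:freeze}
\|\rho_1(t)-\rho_\infty\|_{\cC^1(\T)}
+\Big\|\frac{\rho_2(t)}{s(t)\rho_1(t)}-1\Big\|_{L^\infty(\T)}\le Ce^{-\gamma t},
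\end{equation}
and
\begin{equation}\label{eq:golovin}
\lim_{t\to+\infty}\ \sup_{x\in\T,\ y>0}\
\bigg|\frac1{\rho_1(t,x)}\sum_{i\le y\,s(t,x)}ic_i(t,x)
-\int_0^y\frac{e^{-r/2}}{\sqrt{2\pi r}}\dd r\bigg|=0.
\end{equation}
If $D\le\delta_0$, then also $\|\rho_\infty-\rho_{1,\init}\|_{\cC^1(\T)}\le CD$.
The constants $C,\gamma>0$ depend only on the parameters.
\end{theo}

\begin{rema}
By \eqref{eq:freeze} and \eqref{eq:golovin}, for every bounded continuous $\chi$,
\[
\int_{\T}\sum_iic_i(t)\,\chi\Big(\frac{\log i}{2t}\Big)
\longrightarrow\int_{\T}\rho_\infty\,\chi(\rho_\infty).
\]
If $\rho_{1,\init}$ is not constant and $D$ is small enough, then $\rho_\infty$
is not constant. The total mass is then spread over an exponentially wide range
of sizes. Thus the homogeneous equation does not describe the spatial average for
large times, although the domain is bounded and every cluster diffuses.
\end{rema}

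\begin{rema}
If $c$ is a solution with coefficient $D$, then $Lc(Lt,x)$ is a solution with
coefficient $LD$. Hence, for fixed $D$ and $c_\init$, the datum $Lc_\init$ has a
global smooth solution for all large $L$ and for all small $L$. By reflection,
the results also hold in a cube with Neumann conditions, provided that the even
extension of the data is smooth.
\end{rema}

The proof rests on the fact that diffusion stops. The mass flux is
$-D\nabla\rho_{1-\alpha}$, and $\rho_{1-\alpha}$ should decay exponentially as the
clusters grow. Treating diffusion as a decaying source costs two derivatives,
however, and the $d_i$ have no lower bound with which to recover them. We need a
norm that diffusion does not increase and in which coagulation acts at a bounded
rate. The second requirement leads to the Laplace transform in size. The
following inequality shows that the first one can be met there too.

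\begin{prop}\label{prop:diss}
Let $0<\alpha\le1$ and $\tau>\alpha-2$. For a rapidly decaying real sequence
$(g_i)$ and $q>0$, set
\[
g(q):=q\sum_ig_ie^{-qi},\qquad \cI g(q):=q\sum_ii^{-\alpha}g_ie^{-qi}.
\]
Then, with $a:=1+\frac{\tau-\alpha}2>0$,
\[
\int_0^\infty q^\tau g\,\cI g\,\dq\ \ge\
\frac{\Gamma(a+\alpha)}{\Gamma(a)}\int_0^\infty q^{\tau-\alpha}(\cI g)^2\dq.
\]
\end{prop}

We use it in an energy estimate whose weight follows the local cluster size. For
a small $\delta>0$, it shows that the derivatives of order $p$ grow at most like
$e^{(C+\delta p)t}$, with $C$ \emph{independent of $p$}. For large $p$,
interpolation then transfers the decay of $\rho_{1-\alpha}$ to its first three
derivatives, which closes the argument.

\subsection{Comparison with the literature}
The weak solutions of \cite{LM02} and the duality estimates of
\cite{CDF10a,BDF17} concern kernels with $a_{i,j}/i\to0$ for each $j$. At the
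critical rate, Hammond and Rezakhanlou \cite[Theorem~1.3]{HR07} showed that weak
solutions conserve mass when the $d_i$ are non-increasing and bounded below.
Bouton \cite{Bou26} constructed global smooth solutions for $d\le2$, without
monotonicity and with fragmentation. Both results need $\inf_id_i>0$.

For $d_i\to0$, the moment bounds of \cite{HR07} hold when
$a_{i,j}=o\big((i+j)(d_i+d_j)\big)$. For $a_{i,j}=i^\nu+j^\nu$ and
$d_i=i^{-\alpha}$, this is the condition $\nu+\alpha<1$. The result of
\cite{CDF10b} likewise compensates for the decay of $d_i$ by a slower growth of
the kernel, while \cite{Shi26} relies on dominant fragmentation. Our model has
$\nu=1$, so it lies beyond this threshold for every $\alpha>0$. To our knowledge,
Theorem~\ref{thm:global} is the first global existence result under
\ref{A1}--\ref{A2} for data that depend on $x$. Its third regime is a counterpart
of the weakly inhomogeneous theory of the Boltzmann equation \cite{AEP87}.

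For the homogeneous equation, \eqref{eq:golovin} is contained in the work of Menon
and Pego \cite{MP04}, and rates were obtained in \cite{Sri11,CLT21}. We know of no
earlier version with size-dependent diffusion.

Several of our tools are borrowed. The estimate along characteristics in
Lemma~\ref{lem:profile} is that of Ca\~nizo, Lods and Throm \cite{CLT21}, with a
source added. After a change of variables, Proposition~\ref{prop:diss} is a
positivity property of completely monotone kernels, familiar from Volterra
equations \cite{GLS90}. Combining decay at low order with energy estimates at high
order is classical for dispersive equations, see for instance \cite{KP83}.

Our results do not settle the whole problem. For strongly inhomogeneous data and
$\delta_0<D<\delta_0^{-1}$, we do not know whether smooth solutions are global.
The proof also uses the exact form of \ref{A1} and \ref{A2}. It does not cover
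other critical kernels, such as the shear kernel, nor fragmentation or curved
boundaries.

\subsection{Plan of the paper and notations}
Section~\ref{sec:global} contains the proofs of Proposition~\ref{prop:diss} and
Theorem~\ref{thm:global}, and Section~\ref{sec:scaling} that of
Theorem~\ref{thm:scaling}. Local existence, uniqueness and a continuation
criterion are established in Appendix~\ref{sec:local}.

Constants $C$, $C_0$, $C_1,\dots$ depend only on the parameters. A letter as
subscript, as in $C_p$, indicates one further dependence. The operators $\nabla$,
$\Delta$ and $\partial^\beta$ act on the space variable, and
$|\nabla^pg|^2:=\sum_{|\beta|=p}|\partial^\beta g|^2$. The Laplace variable is
$q>0$, and $\Lambda:=q\partial_q$. Finally,
$[c]_{k,l}:=\sup_i\|i^kc_i\|_{\cC^l(\T)}$. Directly from the definition of $Q$,
\begin{equation}\label{eq:Qbound}
[Q(c)]_{k,l}\le C(k,l)\,[c]_{k+3,l}^2,\qquad
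[\nabla Q(c)]_{k,0}\le C_k\,[c]_{k+3,0}\,[\nabla c]_{k+3,0}.
\end{equation}

\section{Proof of Theorem~\ref{thm:global}}\label{sec:global}

\subsection{A dissipation inequality}

\begin{proof}[Proof of Proposition~\ref{prop:diss}]
Integrating term by term, we have
\begin{equation}\label{eq:weyl}
\cI g(q)=\frac q{\Gamma(\alpha)}\int_q^\infty(r-q)^{\alpha-1}g(r)\dr.
\end{equation}
Write $q=e^s$, and set $g_*(s):=q^{(\tau+\alpha)/2}g(q)$ and
$h_*(s):=q^{(\tau-\alpha)/2}\cI g(q)$. Both belong to $L^2(\R)$. With $r=qe^y$,
formula \eqref{eq:weyl} becomes
\[
h_*(s)=\int_0^\infty k(y)g_*(s+y)\dd y,\qquad
k(y):=\frac{e^{-ay}(1-e^{-y})^{\alpha-1}}{\Gamma(\alpha)}.
\]
Since $\alpha\le1$, the binomial series gives $k(y)=\sum_{n\ge0}k_ne^{-(a+n)y}$
with $k_n\ge0$. The map $g_*\mapsto h_*$ is therefore the Fourier multiplier
$\hat k(\xi)=\sum_nk_n/(a+n-\mathrm i\xi)$. By the Cauchy--Schwarz inequality,
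\[
|\hat k(\xi)|^2\le\sum_n\frac{k_n}{a+n}\ \sum_n\frac{k_n(a+n)}{(a+n)^2+\xi^2}
=\hat k(0)\operatorname{Re}\hat k(\xi).
\]
Plancherel's theorem yields $\int h_*^2\le\hat k(0)\int g_*h_*$. This is the
claim, because $\hat k(0)=\Gamma(a)/\Gamma(a+\alpha)$.
\end{proof}

\subsection{The equation in Laplace variables}
Let $c$ be the maximal smooth solution on $[0,T^*)$ given by
Proposition~\ref{prop:local}. By \eqref{eq:weak},
\begin{equation}\label{eq:moments}
\partial_t\rho_1=D\Delta\rho_{1-\alpha},\qquad
\partial_t\rho_2=2\rho_1\rho_2+D\Delta\rho_{2-\alpha},\qquad
\frac{\dd}{\dd t}\int_{\T}\rho_0=-\int_{\T}\rho_0\rho_1.
\end{equation}
The typical cluster size at $(t,x)$ will be comparable to
\[
m(t,x):=\exp\Big(2\int_0^t\rho_1(t',x)\dd t'\Big)\ge1.
\]
We introduce the following functions of $(t,x,q)$:
\begin{gather*}
\phi:=\sum_ic_i(1-e^{-qi}),\qquad \psi:=\rho_1q-\phi,\qquad
u:=\partial_q\phi,\qquad v:=\frac\phi q,\\
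f:=q\,\partial_q^2\psi=q\sum_ii^2c_ie^{-qi}.
\end{gather*}
They satisfy
\begin{equation}\label{eq:signs}
0\le u\le v\le\rho_1,\quad \Lambda v=u-v\le0,\quad \Lambda u=-f,\quad
0\le\partial_q\psi=\rho_1-u\le\rho_2q.
\end{equation}
For $\varphi_i=e^{-qi}-1+qi$ one has
$\varphi_{i+j}-\varphi_i-\varphi_j=(1-e^{-qi})(1-e^{-qj})$. Hence \eqref{eq:weak}
gives
\begin{equation}\label{eq:psi}
\partial_t\psi=\phi\,\partial_q\psi+R,\qquad
R:=D\Delta\sum_ii^{-\alpha}c_i(e^{-qi}-1+qi).
\end{equation}
Applying $q\partial_q^2$, we obtain
\begin{equation}\label{eq:f}
\partial_tf=v\Lambda f+(3u-v-\rho_1)f+D\Delta\cI f.
\end{equation}
The coefficients are linear in $f$. Indeed $u=U[f]$, $v=V[f]$ and $\rho_1=P[f]$,
where
\[
U[g]:=\int_q^\infty g\dr,\qquad
V[g]:=\int_0^\infty\min\Big(1,\frac rq\Big)g\dr,\qquad
P[g]:=\int_0^\infty g\dr.
\]
Thus \eqref{eq:f} reads $\partial_tf=\cB(f,f)+D\Delta\cI f$, with
\[
\cB(g,h):=V[g]\,\Lambda h+\big(3U[g]-V[g]-P[g]\big)h.
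\]

At low order, all the effects of diffusion are controlled by the quantity
\[
F(t,x):=D\int_0^\infty W\,\big(|\nabla^2f|+|\nabla^3f|\big)\dq,\qquad
W:=q^\alpha\big(1+(mq)^{-1-\alpha/2}\big).
\]
It is continuous on $[0,T^*)\times\T$, since the space derivatives of $f$ are
$O(qe^{-q})$ locally in time. We set $\kappa:=2+\alpha/2$.

\begin{lemm}\label{lem:forcing}
For all $(t,x,q)$,
\begin{gather*}
|\partial_t\rho_1|+|\nabla\partial_t\rho_1|\le CF,\qquad
D|\Delta\rho_{2-\alpha}|\le CmF,\\
|\nabla R|\le Cmq^2F,\qquad
\Big|R-\frac{q^2}2D\Delta\rho_{2-\alpha}\Big|\le Cm^{\kappa-1}q^\kappa F.
\end{gather*}
\end{lemm}

\begin{proof}
The first line follows from $q^\alpha\le W$, $q^{\alpha-1}\le mW$ and
\[
\rho_{1-\alpha}=\frac1{\Gamma(1+\alpha)}\int_0^\infty q^\alpha f\dq,\qquad
\rho_{2-\alpha}=\frac1{\Gamma(\alpha)}\int_0^\infty q^{\alpha-1}f\dq.
\]
Next, $q\partial_q^2R=D\Delta\cI f$, and $R=\partial_qR=0$ at $q=0$. By
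\eqref{eq:weyl},
\[
R=\frac D{\Gamma(\alpha)}\int_0^\infty J(q,r)\,\Delta f(r)\dr,\qquad
J(q,r):=\int_0^{\min(q,r)}(q-y)(r-y)^{\alpha-1}\dd y.
\]
If $r\ge2q$, the mean value theorem gives
$|J-\frac12q^2r^{\alpha-1}|\le Cq^3r^{\alpha-2}$. If $r\le2q$, then
$0\le J\le qr^\alpha/\alpha\le Cq^2r^{\alpha-1}$. In both cases,
\begin{gather*}
|J|\le Cq^2r^{\alpha-1}\le Cmq^2W(r),\\
\big|J-\tfrac12q^2r^{\alpha-1}\big|\le Cq^2r^{\alpha-1}(q/r)^{\alpha/2}
\le Cm^{\kappa-1}q^\kappa W(r).
\end{gather*}
This proves the second line.
\end{proof}

\subsection{Estimates of low order}
Set
\[
\gamma:=\frac{\alpha\rho_*}{32},\qquad \eta:=\frac{\eta_0}{\sqrt{1+D}},
\]
where $\eta_0\in(0,1]$ is fixed in the next lemma in terms of the parameters. Up
to and including Proposition~\ref{prop:improve}, we fix $T\in[0,T^*)$ and assume
\begin{equation}\label{eq:H}\tag{H}
D\eps^2\le1,\qquad F(t,x)\le\eta e^{-\gamma t}\quad\text{for }0\le t<T,\ x\in\T.
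\end{equation}
The bound on $F$ is used only under time integrals. The conclusions therefore hold
on the closed interval $[0,T]$, including when $T=0$. No constant depends on $T$
or $D$.

\begin{lemm}\label{lem:moments}
If $\eta_0$ is small enough, there is a constant $\rho^*\ge\rho_*$, depending only
on the parameters, such that
\begin{gather*}
\rho_*/2\le\rho_1\le\rho^*,\qquad e^{\rho_*t}\le m\le e^{2\rho^*t},\qquad
C^{-1}m\le\rho_2\le Cm,\\
|\nabla\rho_1|\le C(\eps+\eta),\qquad |\nabla\log m|\le C(\eps+\eta)t.
\end{gather*}
\end{lemm}

\begin{proof}
By \eqref{eq:moments}, $\partial_t(\rho_2/m)=D\Delta\rho_{2-\alpha}/m$.
Lemma~\ref{lem:forcing} and \eqref{eq:H} then show that $\rho_1$, $\nabla\rho_1$
and $\rho_2/m$ stay within $C\eta$ of their initial values. Since
$\rho_*\le\rho_{1,\init}\le\rho_{2,\init}\le C$, it suffices to require
$C\eta_0\le\rho_*/2$. The bounds on $m$ follow from its definition.
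\end{proof}

We now compare the solution at each point with the self-similar solution that has
the same moments $\rho_1$ and $\rho_2$. Let $M:=\rho_2/\rho_1$, which is
comparable to $m$.

\begin{lemm}\label{lem:profile}
One has
\begin{gather}
|\nabla\psi|\le C(1+t)\,mq^2,\label{eq:gradpsi}\\
\Big|v-\frac{2\rho_1}{1+\sqrt{1+2Mq}}\Big|\le Ce^{-\gamma t}(mq)^{\kappa-1}.
\label{eq:profile}
\end{gather}
\end{lemm}

\begin{proof}
Fix $x$ and $n>0$. Suppose that a $\cC^1$ function $h(t,q)$ satisfies
\[
|\partial_th-\phi\,\partial_qh+\omega h|\le\Sigma(t)q^n,\qquad |h(0,q)|\le Cq^n,
\]
with a coefficient $\omega\ge0$. Let $\hat q$ solve $\hat q'=-\phi(\cdot,\hat q)$
with $\hat q(t)=q$. Since $0\le\phi\le\rho_1q$, we have
$q\le\hat q(t')\le q\,(m(t)/m(t'))^{1/2}$ for $t'\le t$. Integration along this
curve gives
\begin{equation}\label{eq:char}
|h(t,q)|\le q^nm(t)^{n/2}\Big(C+\int_0^tm(t')^{-n/2}\,\Sigma(t')\dd t'\Big).
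\end{equation}

First take $h=\partial_{x_l}\psi$. By \eqref{eq:psi},
\[
\partial_th-\phi\,\partial_qh+(\partial_q\psi)h
=q\,\partial_q\psi\,\partial_{x_l}\rho_1+\partial_{x_l}R.
\]
The right-hand side is bounded by $Cmq^2$, by \eqref{eq:signs} and
Lemmas~\ref{lem:forcing} and \ref{lem:moments}. So \eqref{eq:char} with $n=2$
gives \eqref{eq:gradpsi}.

Next let $G(z):=1+z-\sqrt{1+2z}$. This function satisfies $G'\ge0$ and
\begin{equation}\label{eq:G}
(z-G)G'=2(zG'-G),\qquad
\big|G-\tfrac12z^2\big|+\big|zG'-G-\tfrac12z^2\big|\le C\min(z^2,z^3)\le Cz^\kappa.
\end{equation}
Set $\psi_G:=\frac{\rho_1}MG(Mq)$ and $\phi_G:=\rho_1q-\psi_G$. The identity in
\eqref{eq:G} gives $\partial_t\psi_G=\phi_G\,\partial_q\psi_G+R_G$ where, with
$z=Mq$,
\[
R_G:=\frac{\partial_t\rho_1}M\,G+\frac{\rho_1\mu}M\,(zG'-G),\qquad
\mu:=\frac{\partial_tM}M-2\rho_1
=\frac{D\Delta\rho_{2-\alpha}}{\rho_2}-\frac{\partial_t\rho_1}{\rho_1}.
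\]
If both $G$ and $zG'-G$ are replaced by $z^2/2$, then $R_G$ becomes
$\frac12q^2D\Delta\rho_{2-\alpha}$. As $|\partial_t\rho_1|+|\mu|\le CF$, we deduce
from \eqref{eq:G} and Lemma~\ref{lem:forcing} that
$|R-R_G|\le Cm^{\kappa-1}q^\kappa F$.

The difference $h:=\psi-\psi_G=\phi_G-\phi$ solves
\[
\partial_th-\phi\,\partial_qh+(\partial_q\psi_G)h=R-R_G.
\]
At $t=0$, both $\psi$ and $\psi_G$ are within $Cq^\kappa$ of $\frac12\rho_2q^2$,
because $\rho_{3,\init}\le C$. We apply \eqref{eq:char} with $n=\kappa$. Since
$\kappa/2-1=\alpha/4$ and $(m(t')/m(t))^{\alpha/4}\le e^{-8\gamma(t-t')}$, we find
\[
\frac{|h(t,q)|}{m(t)^{\kappa-1}q^\kappa}
\le Ce^{-8\gamma t}+C\int_0^te^{-8\gamma(t-t')}e^{-\gamma t'}\dd t'
\le Ce^{-\gamma t}.
\]
This is \eqref{eq:profile}, because $\phi_G/q=2\rho_1/(1+\sqrt{1+2Mq})$.
\end{proof}

It follows that $f$ is concentrated near $q=1/m$. To quantify this, let
$\sigma:=\gamma/(10\rho^*)$, so that $0<\sigma<\alpha/2$, and define the Hilbert
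norm
\[
|g|_m^2:=\int_0^\infty\big((mq)^\sigma+(mq)^{\sigma-\alpha}\big)g(q)^2\dq.
\]
It controls the norms of $L^1(\dd q/q)$ and $L^2(\dd q/q)$, uniformly in $m$. In
particular,
\begin{equation}\label{eq:bilinear}
|\cB(g,h)|_m\le C|g|_m\big(|h|_m+|\Lambda h|_m\big).
\end{equation}
By Lemma~\ref{lem:moments}, $m(t,x)$ and $m(t,x')$ are comparable when
$(1+t)|x-x'|\le1$, and so are the corresponding norms.

\begin{lemm}\label{lem:local}
For every $n\in\N$,
\begin{equation}\label{eq:loc}
|\Lambda^nf|\le C_n\min\big(mq,(mq)^{-\sigma}\big),
\qquad\text{hence}\qquad|\Lambda^nf|_m\le C_n.
\end{equation}
Moreover, if $\varrho:=(1+t)|x-x'|\le1$, then
\begin{equation}\label{eq:osc}
|f(t,x)-f(t,x')|_{m(t,x)}\le C\varrho^{\sigma/8}.
\end{equation}
\end{lemm}

\begin{proof}
Write $z=mq$. We first show that $v\le Cz^{-\sigma}$.
\begin{itemize}
\item If $z\le1$, this follows from $v\le\rho^*$.
\item If $1\le z\le z_*:=e^{2\gamma t/5}$, then \eqref{eq:profile} gives
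$v\le Cz^{-1/2}+Ce^{-\gamma t}z^2\le Cz^{-1/2}$.
\item If $z\ge z_*$ and $q\le1$, the monotonicity of $v$ gives
$v\le Cz_*^{-1/2}=Ce^{-\gamma t/5}\le Cm^{-\sigma}\le Cz^{-\sigma}$.
\item If $q\ge1$, then
$v(q)\le\rho_0/q\le2v(1)/q\le Cm^{-\sigma}/q\le Cz^{-\sigma}$.
\end{itemize}
Now $\Lambda^nf=\sum_iic_i\,\pi_n(qi)e^{-qi}$, where $\pi_n$ is a polynomial
vanishing at $0$. As $|\pi_n(y)|e^{-y}\le C_n\min\big(y,(1-e^{-y})/y\big)$ and
$c_i\ge0$, we get $|\Lambda^nf|\le C_n\min(\rho_2q,v)$. This proves
\eqref{eq:loc}.

Let $\Psi:=\psi/q=\rho_1-v$. By \eqref{eq:signs}, $\Lambda\Psi=v-u$ and
$f=\Lambda\Psi+\Lambda^2\Psi$. Hence $|\Lambda^n\Psi|\le C$ for $n\le4$. By
\eqref{eq:gradpsi}, the difference $h:=\Psi(t,x)-\Psi(t,x')$ satisfies
$|h|\le C\varrho z$. On unit intervals of the variable $\log q$ we use
$\|h\|_{\cC^2}\le C\|h\|_{\cC^0}^{1/2}\|h\|_{\cC^4}^{1/2}$, and obtain
$|f(t,x)-f(t,x')|\le C(\varrho z)^{1/2}$. A geometric mean with \eqref{eq:loc}
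gives
\[
|f(t,x)-f(t,x')|\le C(\varrho z)^{\sigma/8}\min(z,z^{-\sigma})^{1-\sigma/4}.
\]
The square of the right-hand side, multiplied by $z^\sigma+z^{\sigma-\alpha}$, is
at most $C\varrho^{\sigma/4}\min(z,z^{-\sigma/2})$. Integration yields
\eqref{eq:osc}.
\end{proof}

\subsection{Estimates of high order}
For a multi-index $\beta\ne0$, set
\[
E_\beta(t):=\int_{\T}m^{-\sigma}|\partial^\beta f|_m^2\dd x,\qquad
N_\beta:=\sum_{0<\beta'<\beta}\binom\beta{\beta'}
\cB(\partial^{\beta'}f,\partial^{\beta-\beta'}f).
\]

\begin{lemm}\label{lem:energy}
There is a constant $C_0$, independent of $\beta$, such that
\begin{equation}\label{eq:energy}
\frac{\dd}{\dd t}E_\beta\le C_0E_\beta+\int_{\T}m^{-\sigma}|N_\beta|_m^2\dd x.
\end{equation}
In particular, $E_\beta(t)\le C\eps^2e^{C_0t}$ when $|\beta|=1$.
\end{lemm}

\begin{proof}
The function $g:=\partial^\beta f$ solves
\[
\partial_tg=\cB(f,g)+\cB(g,f)+N_\beta+D\Delta\cI g.
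\]
Write $\iint$ for the integral with respect to $\dd x\,\dd q/q$. Then
$E_\beta=\iint wg^2$, with $w:=q^\sigma+m^{-\alpha}q^{\sigma-\alpha}$. This weight
satisfies $\partial_tw\le0$ and $|\Lambda w|\le w$. We test the equation with
$2wg$. There are no boundary terms in $q$, since $g=O(qe^{-q})$.

By \eqref{eq:signs} and Lemma~\ref{lem:moments},
\[
2\iint wg\,\cB(f,g)=\iint\big(-\Lambda(wv)+2w(3u-v-\rho_1)\big)g^2\le CE_\beta.
\]
By \eqref{eq:bilinear} and \eqref{eq:loc}, $|\cB(g,f)|_m\le C|g|_m$, so the second
term also contributes at most $CE_\beta$. For the third we use Young's inequality.

It remains to treat diffusion. Proposition~\ref{prop:diss} applies to the
components of $\nabla g$, both with $\tau=\sigma$ and with $\tau=\sigma-\alpha$.
The first choice gives
\[
\iint q^\sigma g\,\Delta\cI g=-\iint q^\sigma\nabla g\cdot\cI\nabla g\le0.
\]
The second gives, for some $c_0>0$ depending on $\alpha$ and $\sigma$,
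\begin{align*}
\iint m^{-\alpha}q^{\sigma-\alpha}g\,\Delta\cI g
&\le\iint m^{-\alpha}\Big(-c_0q^{\sigma-2\alpha}|\cI\nabla g|^2
+|\nabla\log m|\,q^{\sigma-\alpha}|g|\,|\cI\nabla g|\Big)\\
&\le C\iint m^{-\alpha}|\nabla\log m|^2q^\sigma g^2.
\end{align*}
Since $D(\eps^2+\eta^2)\le2$, Lemma~\ref{lem:moments} shows that
\[
Dm^{-\alpha}|\nabla\log m|^2\le Ct^2e^{-\alpha\rho_*t}\le C.
\]
This proves \eqref{eq:energy}. If $|\beta|=1$, then $N_\beta=0$ and
$|g(0,x,q)|\le\eps qe^{-q}$, which gives the last claim.
\end{proof}

We estimate $N_\beta$ on cubes that shrink slowly in time, so that $f$ is almost
constant on each of them. Let
\[
\delta:=\frac\gamma{3d},\qquad \ell=\ell(t):=\lambda e^{-\delta t},\qquad
K:=[-\tfrac12,\tfrac12]^d,
\]
where $\lambda>0$ is small enough that $\sqrt d\,(1+t)\ell(t)\le1$ for all
$t\ge0$. Given $(t,x_0)$, let $\cH$ be the Hilbert space with norm
$|\cdot|_{m(t,x_0)}$, and set
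\[
\tilde f(y):=f(t,x_0+\ell y,\cdot)\in\cH,\qquad y\in K.
\]
We use two Gagliardo--Nirenberg inequalities on $K$ \cite{Nir59}. For an integer
$p>d+4$ and $\theta:=(d+4)/p$,
\begin{align}
\|g\|_{\cC^3}&\le C_p\|g\|_{L^1}^{1-\theta}\|g\|_{H^p}^\theta,\label{eq:GN1}\\
\|\nabla^jg\|_{L^{2n/j}}&\le C_n\|g\|_{L^\infty}^{1-j/n}\|g\|_{H^n}^{j/n}
\qquad(0\le j\le n).\label{eq:GN2}
\end{align}
Both hold for Hilbert-valued $g$, with constants independent of the Hilbert space.
For \eqref{eq:GN1}, pair $g$ with unit vectors. For \eqref{eq:GN2}, the usual
proof by extension, integration by parts and H\"older's inequality is unchanged.

\begin{prop}\label{prop:high}
One can choose $p$ and $\lambda$, depending only on the parameters, so that
$\theta\le\alpha/8$ and, for all $t\in[0,T]$ and $x_0\in\T$,
\[
\|\tilde f\|_{H^p(K;\cH)}^\theta\le Ce^{\gamma t}.
\]
\end{prop}

\begin{proof}
Let $C_1:=C_0+1+\gamma$, and fix $p$ so large that
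\begin{equation}\label{eq:theta}
\theta\le\min\Big(\frac\alpha8,\ \frac\sigma{16d},\ \frac{\sigma\delta}{32C_1}\Big).
\end{equation}
This is possible because $C_0$ does not depend on $p$. Until $\lambda$ is fixed at
the end of the proof, no constant depends on it. Set
\[
X(t):=\ell^{2p}\sum_{|\beta|=p}E_\beta(t),\qquad
S(t,x_0):=1+\|\nabla^p\tilde f\|_{L^2(K;\cH)}.
\]
We have $X(0)\le C_p\lambda^{2p}\le1$ for small $\lambda$. Let $[0,T']$ be the
largest subinterval of $[0,T]$ on which $1+X\le3e^{(C_0+1)t}$. Since
$1\le m^\sigma\le e^{\gamma t/5}$ and $\ell^{-d}=\lambda^{-d}e^{\gamma t/3}$, we
have on this interval
\begin{equation}\label{eq:S}
\int_{\T}m^{-\sigma}S^2\dd x_0\le C(1+X),\qquad S\le C\lambda^{-d/2}e^{C_1t}.
\end{equation}

\emph{Step 1: one derivative in $q$.} By \eqref{eq:loc},
$\|\Lambda^n\tilde f\|_{L^\infty(K;\cH)}\le C_n$ for all $n$. In particular
$\|\tilde f\|_{H^p(K;\cH)}\le C_pS$. On $L^2(q^\tau\dd q/q)$, the Fourier transform
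in $\log q$ makes $\Lambda$ unitarily equivalent to multiplication by
$\mathrm i\xi-\tau/2$. For each $\xi$, and for $\tau=\sigma$ and
$\tau=\sigma-\alpha$, we apply
\[
r\|g\|_{H^{p-1}(K)}\le C_p\big(\|g\|_{H^p(K)}+r^p\|g\|_{L^2(K)}\big)
\]
with $r=|\mathrm i\xi-\tau/2|$. Squaring and integrating in $\xi$ gives
\[
\|\Lambda\tilde f\|_{H^{p-1}(K;\cH)}
\le C_p\big(\|\tilde f\|_{H^p(K;\cH)}+\|\Lambda^p\tilde f\|_{L^2(K;\cH)}\big)\le C_pS.
\]

\emph{Step 2: the gradient is small.} Apply \eqref{eq:GN1} to
$\tilde f-\tilde f(0)$. By \eqref{eq:osc}, \eqref{eq:S} and \eqref{eq:theta},
\[
\zeta:=\|\nabla\tilde f\|_{L^\infty(K;\cH)}
\le C_p\big((1+t)\lambda e^{-\delta t}\big)^{\sigma/16}
\big(\lambda^{-d/2}e^{C_1t}\big)^\theta\le C_p\lambda^{\sigma/32}.
\]
We take $\lambda$ small enough that $\zeta\le1$.

\emph{Step 3: the products.} Let $1\le j\le p-1$, and let $g$ be $\tilde f$ or
$\Lambda\tilde f$. Use H\"older's inequality with exponents $\frac{2(p-1)}{j-1}$
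and $\frac{2(p-1)}{p-j}$, and then \eqref{eq:GN2} with $n=p-1$, applied to
$\nabla\tilde f$ and to $g$. By Step 1,
\[
\big\|\,|\nabla^j\tilde f|_{\cH}\,|\nabla^{p-j}g|_{\cH}\big\|_{L^2(K)}
\le C_p\,\zeta^{\frac{p-j}{p-1}}S^{\frac{j-1}{p-1}}S^{\frac{p-j}{p-1}}
\le C_p\,\zeta^{\frac1{p-1}}S.
\]
With \eqref{eq:bilinear} and Step 2, this gives for $|\beta|=p$
\[
\ell^{2p}\int_K\big(m^{-\sigma}|N_\beta|_m^2\big)(t,x_0+\ell y)\dd y
\le C_p\lambda^{\frac\sigma{16(p-1)}}\,m(t,x_0)^{-\sigma}S^2.
\]
We integrate in $x_0$, and use \eqref{eq:S}, \eqref{eq:energy} and $\ell'\le0$:
\[
X'\le C_0X+C_p\lambda^{\frac\sigma{16(p-1)}}(1+X).
\]
Now fix $\lambda$ so that the last coefficient is at most $1$. Then
$1+X\le2e^{(C_0+1)t}$ on $[0,T']$, which forces $T'=T$. The conclusion follows
from \eqref{eq:S}, because $\theta C_1\le\gamma$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:global}}
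From now on $p$ and $\lambda$ are fixed. We can improve the bound assumed in
\eqref{eq:H}.

\begin{prop}\label{prop:improve}
There are $b\in(0,1)$ and $C_2$, depending only on the parameters, such that
\[
F(t,x)\le C_2D\eps^be^{-\gamma t}\qquad\text{on }[0,T]\times\T.
\]
\end{prop}

\begin{proof}
Fix $(t,x_0)$ and write $m=m(t,x_0)$. For each $q$, let
\[
A(q):=\Big\|\tilde f(\cdot,q)-\int_K\tilde f(y,q)\dd y\Big\|_{L^1(K)},\qquad
B(q):=\|\tilde f(\cdot,q)\|_{H^p(K)}.
\]
Denote by $\|\cdot\|_r$ the norm of $L^r(\dd q/q)$. The scalar inequality
\eqref{eq:GN1} and H\"older's inequality give
\begin{equation}\label{eq:holder}
F(t,x_0)\le CD\ell^{-3}\int_0^\infty WA^{1-\theta}B^\theta\dq
\le CD\ell^{-3}\,\|WA^{1-2\theta}\|_{\frac1{1-\theta}}\,
\|A\|_2^\theta\,\|B\|_2^\theta.
\end{equation}
Here $\ell^{-3}\le Ce^{\gamma t}$, and $\|B\|_2^\theta\le Ce^{\gamma t}$ by
Proposition~\ref{prop:high}. Moreover $\|A\|_2\le C$ by \eqref{eq:loc}, while
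Poincar\'e's inequality and Lemma~\ref{lem:energy} give
\[
\|A\|_2^2\le C\ell^{-d}e^{\gamma t/5}\sum_{|\beta|=1}E_\beta\le C\eps^2e^{2C_1t}.
\]

The decay comes from the remaining factor. If $mq\le1$, then $A\le Cmq$ by
\eqref{eq:loc}. Since $2\theta\le\alpha/4$,
\[
WA^{1-2\theta}\le Cm^{-\alpha}(mq)^{\alpha/4}\le Ce^{-4\gamma t}(mq)^{\alpha/4}.
\]
If $mq\ge1$, we use the bound $f\le C\min(\rho_1,\rho_0/q)e^{-q/2}$, which follows
from the definition of $f$. By \eqref{eq:moments} and Lemma~\ref{lem:moments},
$\int_{\T}\rho_0\le Ce^{-\rho_*t/2}$. As $\ell^{-d}\le Ce^{\rho_*t/4}$, we get
$A\le C\min(1,e^{-\rho_*t/4}/q)\,e^{-q/2}$. Since $W\le2q^\alpha$ and
$1-2\theta\ge\frac12\ge\frac\alpha2$,
\[
WA^{1-2\theta}\le Ce^{-\alpha\rho_*t/8}q^{\alpha/2}e^{-q/4}
=Ce^{-4\gamma t}q^{\alpha/2}e^{-q/4}.
\]
Hence $\|WA^{1-2\theta}\|_{1/(1-\theta)}\le Ce^{-4\gamma t}$, and
\eqref{eq:holder} becomes
\[
F(t,x_0)\le CDe^{-2\gamma t}\min(1,\eps e^{C_1t})^\theta.
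\]
The claim follows with $b:=\theta$, because $\theta C_1\le\gamma$.
\end{proof}

\begin{prop}\label{prop:global}
There is $\delta_1>0$, depending only on the parameters, such that if
\begin{equation}\label{eq:small}
D(1+D)\,\eps^b\le\delta_1,
\end{equation}
then $T^*=+\infty$ and \eqref{eq:H} holds for every $T$.
\end{prop}

\begin{proof}
Since $\eps\le C$, we can choose $\delta_1$ so that \eqref{eq:small} implies
$D\eps^2\le1$ and $C_2D\eps^b\le\eta/2$. The set of $T\in[0,T^*)$ for which
\eqref{eq:H} holds is an interval containing $0$, and it is closed in $[0,T^*)$.
It is also open there, by Proposition~\ref{prop:improve} and the continuity of
$F$. So it is all of $[0,T^*)$. Lemma~\ref{lem:moments} then gives
$\rho_1\le\rho^*$ on $[0,T^*)$, and $T^*=+\infty$ by
Proposition~\ref{prop:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Uniqueness is part of Proposition~\ref{prop:local}, and smooth solutions conserve
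mass by \eqref{eq:moments}. We show that $T^*=+\infty$ in each of the three
regimes.

\emph{Weak diffusion.} Since $\eps\le C$, condition \eqref{eq:small} holds when
$D$ is small.

\emph{Strong diffusion.} Let $D\ge1$. By Proposition~\ref{prop:local}, the
solution exists on an interval $[0,t_1]$, on which every $[c]_{k,l}$ is bounded.
Neither $t_1$ nor these bounds depend on $D$. We claim that, for all $n,k\in\N$
and $t_0\in(0,t_1]$,
\begin{equation}\label{eq:layer}
\sup_{t_0\le t\le t_1}[\nabla c(t)]_{k,0}\le C(n,k,t_0)\,D^{-n}.
\end{equation}
This is known for $n=0$. Assume it for some $n$, and for all $k$ and $t_0$.
Functions of mean zero on $\T$ satisfy
$\|e^{t\Delta}g\|_{L^\infty}\le Ce^{-t}\|g\|_{L^\infty}$. Duhamel's formula from
time $t_0/2$ therefore gives, for $t_0\le t\le t_1$,
\[
\|\nabla c_i(t)\|_{L^\infty}\le Ce^{-d_it_0/2}\|\nabla c_i(t_0/2)\|_{L^\infty}
+\frac C{d_i}\sup_{[t_0/2,t_1]}\|\nabla Q_i(c)\|_{L^\infty}.
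\]
We have $d_i^{-1}\le i/D$ and $e^{-d_it_0/2}\le C(n,t_0)(i/D)^{n+1}$. With
\eqref{eq:Qbound}, this proves \eqref{eq:layer} for $n+1$.

Thus $\eps':=\sum_ii^2\|\nabla c_i(t_1)\|_{L^\infty}\le C_nD^{-n}$ for every $n$.
By conservation of mass, $\rho_1(t_1)\ge\rho_*-\sqrt d\,\eps'\ge\rho_*/2$ for large
$D$. So $c(t_1)$ satisfies \ref{A3} and \ref{A4}, with new parameters that depend
only on the original ones. Let $b'$ and $\delta_1'$ be the corresponding constants
in \eqref{eq:small}, and choose $n$ with $nb'>2$. Then
$D(1+D)(\eps')^{b'}\le\delta_1'$ as soon as $D\ge D_1$, where $D_1$ depends only
on the parameters. Proposition~\ref{prop:global} applies from time $t_1$.

\emph{Nearly homogeneous data.} If $D\ge D_1$, we are in the previous case. If
$D\le D_1$, condition \eqref{eq:small} holds when $\eps$ is small.
\end{proof}

\section{Proof of Theorem~\ref{thm:scaling}}\label{sec:scaling}
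After a translation of time by $t_1$ in the case of strong diffusion, we may
assume \eqref{eq:small}. All the estimates of Section~\ref{sec:global} then hold
on $[0,+\infty)$.

By Lemma~\ref{lem:forcing} and Proposition~\ref{prop:improve},
\[
\|\partial_t\rho_1\|_{\cC^1(\T)}+\|\partial_t(\rho_2/m)\|_{L^\infty(\T)}
\le CD\eps^be^{-\gamma t},
\]
and $D\eps^b\le\delta_1$. Hence $\rho_1$ converges in $\cC^1(\T)$, at rate
$e^{-\gamma t}$, to a function $\rho_\infty\ge\rho_*/2$, and
$\|\rho_\infty-\rho_{1,\init}\|_{\cC^1}\le CD\eps^b\le CD$. The quantities
$\rho_2/m$ and
\[
\log m-2\rho_\infty t=2\int_0^t(\rho_1-\rho_\infty)
\]
converge uniformly at the same rate. By Lemma~\ref{lem:moments}, the limit of the
first one is bounded below by a positive constant. We conclude that
\[
M=\frac{\rho_2}{\rho_1}=M_\infty e^{2\rho_\infty t}\big(1+O(e^{-\gamma t})\big)
\]
for a positive continuous function $M_\infty$. This proves \eqref{eq:freeze}.

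Now take any sequences $t_n\to+\infty$ and $x_n\in\T$, and consider the
probability measures
\[
\nu_n:=\frac1{\rho_1}\sum_iic_i\,\delta_{i/s},
\]
where all functions are evaluated at $(t_n,x_n)$. The Laplace transform of $\nu_n$
is $L_n(z)=u(z/s)/\rho_1$. Since $M/s\to1$ and $m/s$ is bounded,
\eqref{eq:profile} gives, for every $z>0$,
\[
\int_0^zL_n=\frac{z\,v(z/s)}{\rho_1}\longrightarrow
\frac{2z}{1+\sqrt{1+2z}}=\sqrt{1+2z}-1.
\]
These functions of $z$ are concave, so their derivatives converge too:
$L_n(z)\to(1+2z)^{-1/2}$. The limit is the Laplace transform of the probability
density $(2\pi r)^{-1/2}e^{-r/2}$. By the continuity theorem, $\nu_n$ converges
weakly to this law. Its distribution function is continuous, so the distribution
functions of the $\nu_n$ converge uniformly. As the sequences were arbitrary,
\eqref{eq:golovin} follows.\qed

\appendix
\section{Local existence and continuation}\label{sec:local}
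We need a local theory that tolerates $d_i\to0$ and is uniform for large $D$. The
passage from integrated to pointwise moments is in the spirit of
\cite[Theorem~1.2]{HR07}, and the uniqueness argument is that of
\cite{BC90,HR07}.

\begin{prop}\label{prop:local}
Assume \ref{A1}--\ref{A3}. Then \eqref{eq:main} has a unique maximal smooth
solution, on an interval $[0,T^*)$. If $T^*<+\infty$, then $\rho_1$ is unbounded
on $[0,T^*)\times\T$. Moreover, there are a time $t_1\in(0,T^*)$ and bounds on all
the $\sup_{t\le t_1}[c(t)]_{k,l}$ which depend only on $d$, the constants in
\ref{A3} and $\min(D,1)$.
\end{prop}

\begin{proof}
For $N\ge1$, the truncated system is obtained by keeping the sizes $i\le N$ and
setting $a_{i,j}=0$ when $i+j>N$. It has a non-negative smooth solution. This
solution is global, because the gain term of $Q_i$ involves only smaller sizes, so
that the $c_i$ are bounded on bounded time intervals by induction on $i$.

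\emph{Step 1: a conditional estimate.} Let $c$ be a smooth solution of the full or
of a truncated system, with $\rho_1\le A$ on $[0,T]$. We claim that every
$[c]_{k,l}$ is bounded on $[0,T]$, in terms of $A$, an upper bound for $T$, and the
quantities listed in the statement. In this proof, constants may depend on all of
these.

The inequality $(i+j)\big((i+j)^k-i^k-j^k\big)\le C_k(i^kj+ij^k)$ and
\eqref{eq:weak} give $\frac{\dd}{\dd t}\int\rho_k\le C_kA\int\rho_k$. Hence
$\|c_i\|_{L^1}\le C_ki^{-k}$ for every $k$. By Duhamel's formula,
\begin{equation}\label{eq:duhamel}
\|\nabla^{l+1}c_i(t)\|_{L^\infty}\le\|\nabla^{l+1}c_{i,\init}\|_{L^\infty}
+C_l\Big(\frac T{d_i}\Big)^{1/2}\sup_{[0,T]}\|\nabla^lQ_i(c)\|_{L^\infty},
\end{equation}
and $d_i^{-1}\le i/\min(D,1)$. Since $c_i\le A$ and $|Q_i(c)|\le2A^2$, we get
$\|c_i\|_{\cC^1}\le Ci^{1/2}$. The inequality
\[
\|c_i\|_{L^\infty}\le C\|c_i\|_{L^1}^{\frac1{d+1}}\|c_i\|_{\cC^1}^{\frac d{d+1}}
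\]
then bounds $[c]_{k,0}$ for every $k$. The claim follows by induction on $l$, from
\eqref{eq:Qbound} and \eqref{eq:duhamel}.

\emph{Step 2: existence and continuation.} Let $A:=2+2[c_\init]_{3,0}$, so that
$\rho_{1,\init}\le A-2$. Consider a truncated solution. As long as $t\le1$ and
$\rho_1\le A$, Step 1 gives $\sum_ii\|Q_i(c)\|_{L^\infty}\le C$, and the maximum
principle gives $\rho_1\le A-2+Ct$. Hence $\rho_1\le A$ up to a time $t_1>0$
independent of $N$. Step 1 and the equation then bound all derivatives of $i^kc_i$
in space and time, uniformly in $i$ and $N$. A subsequence converges to a smooth
solution on $[0,t_1]$.

If $T^*<+\infty$ and $\rho_1$ stays bounded, then by Step 1 this construction can
be restarted from any $t<T^*$ with a uniform lifespan. This contradicts the
maximality of $T^*$.

\emph{Step 3: uniqueness.} Let $c$ and $c'$ be two smooth solutions. Kato's
inequality and \eqref{eq:weak} with $\varphi_i=i\operatorname{sgn}(c_i-c_i')$ give
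\begin{align*}
\frac{\dd}{\dd t}\int_{\T}\sum_ii|c_i-c_i'|
&\le\int_{\T}\sum_{i,j}(i+j)\,j\,|c_i-c_i'|(c_j+c_j')\\
&\le2\|\rho_2+\rho_2'\|_{L^\infty}\int_{\T}\sum_ii|c_i-c_i'|.
\end{align*}
Gronwall's lemma shows that $c=c'$.
\end{proof}

\end{document}
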